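# A short proof of Bourn's characterization of categories with normalizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourn proved that monomorphisms of split epimorphisms have extremal decompositions if and only if monomorphisms of internal groupoids do, and that this implies the existence of normalizers. He also proved the converse for quasi-pointed protomodular categories. We derive all of this, including the statements on stability and on the kernel functor, from four short lemmas that use only the definitions. Two examples show that the converse needs both of its hypotheses.

## 1. The theorem

Throughout, $\mathbb E$ is a finitely complete category.

A *point* is a split epimorphism $f\colon A\to A_0$ with a chosen section $s$. We denote it by its total object $A$ and call $A_0$ its *base*. Morphisms of points commute with both $f$ and $s$. A morphism is *cartesian* if its square of split epimorphisms is a pullback. The category $\mathbb E$ is *protomodular* if base change of points along every morphism reflects isomorphisms.

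Write $\mathrm{Pt}$, $\mathrm{Grd}$ and $\mathrm{Eq}$ for the categories of points, internal groupoids and internal equivalence relations in $\mathbb E$. The last is a full subcategory of $\mathrm{Grd}$. A groupoid has an underlying point, given by its source and identity maps. A functor is *cartesian*, or a discrete fibration, if its underlying morphism of points is cartesian.

**Hulls.** Let $U\subseteq T$ be a monomorphism in one of these three categories. A *decomposition* of it is a factorization
$$U\xrightarrow{\,i\,}A\xrightarrow{\,h\,}T$$
in that category with $i$ cartesian. The map $h$ need not be monic. A *hull* is a terminal decomposition; Bourn calls it an *extremal decomposition*. A hull is *stable* if its pullback along every cartesian $\theta\colon T'\to T$ is a hull of $\theta^{-1}U\subseteq T'$.

**Normalizers.** Let $\nabla X$ be the indiscrete equivalence relation on $X$. A monomorphism $V\to N$ of $\mathbb E$ is *normal* to an equivalence relation $R$ on $N$ if it induces a cartesian functor $\nabla V\to R$. A *normalizer* of $V\subseteq X$ is terminal among the factorizations $V\to N\to X$ equipped with such an $R$. The comparison maps are required to preserve the relations.

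**Kernels.** The category $\mathbb E$ is *quasi-pointed* if it has an initial object $0$ and $0\to1$ is monic. The *kernel* $KA\subseteq A$ of a point is then its base change along $0\to A_0$. A *lifting* of a subpoint $V\subseteq KT$ is a morphism of points $A\to T$ that maps $KA$ isomorphically onto $V$. It is *precartesian* if every lifting of $V$ factors uniquely through it.

Consider the following conditions on $\mathbb E$.

- **(Pt)**, **(Grd)**, **(Eq)**: every monomorphism in the category named has a hull. The *stable* versions ask for stable hulls.
- **(N)**: every monomorphism of $\mathbb E$ has a normalizer.
- **(K)**, for quasi-pointed $\mathbb E$: every $V\subseteq KT$ has a monic precartesian lifting.

In the language of [1], (Pt) says that $\mathbb E$ is ¶-decomposable, and (K) says that the kernel functor is pre-fibrant on monomorphisms.

**Theorem.**

**(a)** *Conditions* (Pt), (Grd) *and* (Eq) *are equivalent, and so are their stable versions. They imply* (N).

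**(b)** *If $\mathbb E$ is quasi-pointed, then* (N) *implies* (K).

**(c)** *If $\mathbb E$ is quasi-pointed and protomodular, then* (K) *implies stable* (Pt). *Hence in this case all the conditions, stable or not, are equivalent.*

### Previous work

Categorical normalizers were introduced by Gray [5]. The definition above is due to Bourn and Gray, who proved (N) ⇔ (K) for pointed categories [4, Theorem 2.8]. Apart from the addition of (Eq) to the list, the Theorem is Bourn's [1, Theorem 3.1, Proposition 4.2 and Theorem 6.1]. I know of no later proof. The recent paper [6] still takes the pointed case from [4].

In [1], the equivalence (Pt) ⇔ (Grd) is deduced from the monadicity of groupoids over points [2] and a transfer theorem for monads (Proposition 3.1). The characterization of (N) is then proved by a separate chain of four arguments.

1. Proposition 6.1 translates normalizers into precartesian liftings and back. Its verification, modelled on [4, Proposition 2.4], is deferred to a preprint.
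2. Lemma 6.3 and Proposition 6.2 extend these liftings from indiscrete relations to all points.
3. Lemma 6.1 extends normalizers from subobjects lying over $0$ to all subobjects. It uses the theorem that, in a protomodular category, a monomorphism is normal to at most one relation [3].
4. The proof of Theorem 6.1 translates liftings into hulls and back.

A further argument (Lemma 4.1) shows that normalizers are monic.

### What is new

The proof below removes links 1–3 and one direction of link 4. It rests on two observations.

First, normalizers and precartesian liftings are themselves hulls, one monomorphism at a time. Second, to construct the hull of a subpoint, one needs only a hull of its kernel pair among equivalence relations. For a point with base $0$ this kernel pair is indiscrete, so a normalizer suffices. Consequently **(N) ⇒ (K) and (Grd) ⇒ (Pt) are instances of the same lemma**, and the implications close into a single cycle.

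The proof uses neither monadicity nor any theorem about protomodular categories. It needs no separate argument that normalizers are monic. Protomodularity is applied once, as defined.

The individual constructions come from the earlier work. Lemma 1 is the kernel-pair argument of [4] and [1, Lemma 1.2]. The maps $\eta$ and $\delta$ below are the unit and the algebra structure of Bourn's monad, and Lemmas 2 and 3 adapt the two halves of [1, Proposition 3.1]. Lemma 4 is the remaining direction of link 4.

## 2. Hulls as subobjects

An *element* of an object $X$ means a morphism $Z\to X$, with $Z$ arbitrary. By the Yoneda lemma, equations, inclusions of subobjects and the property of being a pullback can be checked on elements. Set-builder notation in Sections 2–4 always denotes a finite limit. Pullbacks in $\mathrm{Pt}$, $\mathrm{Grd}$ and $\mathrm{Eq}$ are computed levelwise in $\mathbb E$, so monomorphisms are levelwise too.

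A point $A$ is determined by the idempotent $e=sf$, its base being the subobject of elements fixed by $e$. Morphisms of points are the maps commuting with $e$. In a groupoid, $ea$ is the identity at the source of $a$. In an equivalence relation, $e(a,b)=(a,a)$.

The *fibre* over an element $y$ of the base is $A_y=\{a: ea=y\}$. A morphism $h\colon A\to B$ is cartesian exactly when every map $A_y\to B_{hy}$ is bijective. Thus cartesian morphisms are closed under composition and pullback. An inclusion $U\subseteq H$ is cartesian exactly when
$$a\in H\ \text{ and }\ ea\in U\quad\Longrightarrow\quad a\in U. \tag{1}$$

**Lemma 1.** *In each of the three categories, a decomposition $U\xrightarrow{i}H\xrightarrow{w}T$ is a hull if and only if $w$ is monic and the second map of every decomposition factors through $w$.*

*Proof.* If $w$ is monic, a factorization through $w$ is unique and commutes with the maps from $U$. This proves sufficiency.

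Conversely, let $H$ be a hull. The fibre of $H\times_TH$ over $(iy,iy)$ consists of the pairs $(iu,iu')$ with $u,u'\in U_y$ and $wiu=wiu'$, that is, with $u=u'$. So $(i,i)$ is cartesian, and $U\to H\times_TH\to T$ is a decomposition. Both projections to $H$ are morphisms of decompositions, so they are equal. Hence $w$ is monic. ∎

We therefore regard hulls as subobjects $U\subseteq H\subseteq T$. Unwinding the definitions gives two special cases.

**A normalizer of $V\subseteq X$ is a hull of $\nabla V\subseteq\nabla X$ in $\mathrm{Eq}$, and conversely.** Indeed, if $R$ is an equivalence relation on $N$, a functor $R\to\nabla X$ is just a morphism $N\to X$.

**A monic precartesian lifting of $V\subseteq KT$ is a hull of $V\subseteq T$ in $\mathrm{Pt}$, and conversely.** Indeed, $V$ has base $0$, so a morphism $V\to A$ is cartesian exactly when it identifies $V$ with $KA$. Liftings are thus the same as decompositions, and Lemma 1 applies.

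## 3. Three lemmas

For a point $A$, let
$$\widehat A=\{(a,b): ea=eb\}$$
be the equivalence relation of lying in the same fibre. This defines a functor $\mathrm{Pt}\to\mathrm{Eq}$, which preserves pullbacks because limits commute with limits.

The fibre of $\widehat A$ over $(a,a)$ is $\{a\}\times A_{ea}$. Hence the functor preserves cartesian morphisms, and the natural morphism of points
$$\eta\colon A\to\widehat A,\qquad \eta a=(ea,a),$$
is cartesian.

**Lemma 2.** *Let $U\subseteq T$ be a subgroupoid which has a hull $H$ in $\mathrm{Pt}$. Then $H$ is a subgroupoid of $T$ and is the hull of $U$ in $\mathrm{Grd}$.*

*Proof.* Define $\delta\colon\widehat H\to T$ by $\delta(a,b)=ba^{-1}$. This is a morphism of points, because $\delta(a,a)$ is the identity at the source of $ba^{-1}$. Since $\delta\eta a=a$, the factorization
$$U\subseteq H\xrightarrow{\,\eta\,}\widehat H\xrightarrow{\,\delta\,}T$$
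is a decomposition with middle object $\widehat H$. Hence $ba^{-1}\in H$ whenever $a,b\in H$ have the same source.

Taking $b=ea$ shows that $H$ is closed under inverses. Then $ba=b(a^{-1})^{-1}$ shows that it is closed under composition, so it is a subgroupoid. Every decomposition in $\mathrm{Grd}$ is one in $\mathrm{Pt}$, and so factors through $H$. ∎

**Lemma 3.** *Let $U\subseteq T$ be a subpoint, and let $S\supseteq\widehat T$ be an equivalence relation on the total object of $T$. If $\widehat U\subseteq S$ has a hull $R$ in $\mathrm{Eq}$, then*
$$H=\eta^{-1}R=\{t\in T:(et,t)\in R\}$$
*is the hull of $U\subseteq T$ in $\mathrm{Pt}$.*

*Proof.* As the inverse image of a subpoint of $S$, the object $H$ is a subpoint of $T$. It contains $U$, since $\eta$ maps $U$ into $\widehat U\subseteq R$.

Let $t\in H$ and $et\in U$. Then $(et,t)\in R$ and $(et,et)\in\widehat U$. Applying (1) to $\widehat U\subseteq R$ gives $(et,t)\in\widehat U$, so $t\in U$. Thus $U\subseteq H$ is cartesian.

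Any decomposition $U\to A\xrightarrow{h}T$ gives a decomposition $\widehat U\to\widehat A\xrightarrow{\widehat h}S$ in $\mathrm{Eq}$. So $\eta h=\widehat h\eta$ factors through $R$, which means that $h$ factors through $H$. ∎

**Lemma 4.** *Let $\mathbb E$ be quasi-pointed and protomodular, and let $U\subseteq T$ be a subpoint. A hull $H$ of $KU\subseteq T$ is a stable hull of $U\subseteq T$.*

*Proof.* Since $KU\subseteq U\subseteq T$ is a decomposition, $U\subseteq H$. Since $KU\subseteq H$ is cartesian, $KH=KU$. So the two points
$$U\subseteq\{a\in H: ea\in U\}$$
have the same base and the same kernel. By protomodularity, applied to $0\to U_0$, they are equal. By (1), $U\subseteq H$ is cartesian.

Now let $\theta\colon T'\to T$ be cartesian and put $U'=\theta^{-1}U$. Both $U'\subseteq\theta^{-1}H$ and $U'\to U$ are pullbacks of cartesian morphisms, so they are cartesian. In particular, the second identifies $KU'$ with $KU$. Any decomposition $U'\to A\xrightarrow{h}T'$ therefore gives a decomposition
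$$KU\cong KU'\longrightarrow A\xrightarrow{\,\theta h\,}T$$
of $KU\subseteq T$. So $\theta h$ factors through $H$, and $h$ factors through $\theta^{-1}H$. Thus $\theta^{-1}H$ is the hull of $U'$. The case $\theta=1$ shows that $H$ is the hull of $U$, and the general case shows that it is stable. ∎

## 4. Proof of the Theorem

**(a)** Lemma 2 gives (Pt) ⇒ (Grd). A subgroupoid of an equivalence relation is an equivalence relation. So the hull in $\mathrm{Grd}$ of a monomorphism of $\mathrm{Eq}$ lies in $\mathrm{Eq}$, which gives (Grd) ⇒ (Eq). Neither step changes the hull, the pullbacks or the meaning of "cartesian", so both preserve stability.

Lemma 3 with $S=\widehat T$ gives (Eq) ⇒ (Pt). Suppose that the hull $R$ of $\widehat U\subseteq\widehat T$ is stable, and let $\theta\colon T'\to T$ be cartesian. Then $\widehat\theta$ is cartesian, so $\widehat{\theta^{-1}U}=\widehat\theta^{-1}\widehat U$ has hull $\widehat\theta^{-1}R$ in $\widehat{T'}$. By Lemma 3 and the naturality of $\eta$, the hull of $\theta^{-1}U$ is
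$$\eta^{-1}\widehat\theta^{-1}R=\theta^{-1}\eta^{-1}R.$$
So the hull $\eta^{-1}R$ of $U$ is stable.

Finally, (N) is a special case of (Eq).

**(b)** Let $V\subseteq KT$. Since $0\to1$ is monic, $\widehat V=V\times_0V=\nabla V$. A normalizer of the inclusion of total objects $V\subseteq T$ is therefore a hull of $\widehat V\subseteq\nabla T$ in $\mathrm{Eq}$. Lemma 3 with $S=\nabla T$ gives a hull of $V\subseteq T$ in $\mathrm{Pt}$, which is the required lifting.

**(c)** For any subpoint $U\subseteq T$, condition (K) provides a hull of $KU\subseteq T$. Apply Lemma 4. ∎

## 5. Both hypotheses are needed

The following examples are independent of the proof. They show that (N) ⇒ (Pt) fails if either hypothesis of (c) is dropped. I have not seen them used for this purpose elsewhere. Elements are now ordinary elements.

### A protomodular category satisfying (N) but not (Pt)

Take the unital, not necessarily associative, algebras over a field. This category is protomodular, by the split short five lemma for vector spaces.

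If $V$ is normal to a congruence $R$ on $N$, then $(0,1)\in R$. Hence $R=\nabla N$ and $V=N$. So every $\nabla V\subseteq\nabla X$ has hull $\nabla V$, and (N) holds.

Let $T$ have basis $1,a,b,c,u,v$, with $ab=c$, $cu=v$, and all other products of non-unit basis vectors zero. Let $e$ fix $1,a,b,c$ and kill $u,v$. The subpoint $U=\langle1,u\rangle$ is cartesian in both $\langle1,a,u\rangle$ and $\langle1,b,u\rangle$. A hull of $U$ would therefore contain $(ab)u=v$. But $ev=0\in U$ and $v\notin U$, contradicting (1).

### A pointed category satisfying (N) but not (Pt)

Take the algebras $(X,\setminus,\varnothing)$ isomorphic to a family of sets that contains $\varnothing$ and is closed under difference. These are implication algebras in dual notation, a standard source of counterexamples [7]. They are closed under products and subalgebras, so they form a pointed finitely complete category. A subalgebra is normal to a congruence exactly when it is the class of $\varnothing$.

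Given $V\subseteq X$, let $J$ be the set of finite unions of members of $V$. For $j=v_1\cup\dots\cup v_n$, the set $x\cap j$ is given by the term
$$\tau(x,v_1,\dots,v_n)=x\setminus\big(\cdots(x\setminus v_1)\cdots\setminus v_n\big).$$
Put
$$N=\{x\in X: x\cap j\in V\text{ for all }j\in J\},$$
$$R=\{(x,y)\in N^2: x\setminus j=y\setminus j\text{ for some }j\in J\}.$$
The maps $x\mapsto x\cap j$ and $x\mapsto x\setminus j$ preserve differences, and $J$ is directed. So $N$ is a subalgebra and $R$ is a congruence on it. The term $\tau$ shows that $V\subseteq N$. The $R$-class of $\varnothing$ is $V$, because $x\in N$ and $x\subseteq j$ imply $x=x\cap j\in V$.

Let $V\to A\xrightarrow{h}X$ be a factorization with $V$ normal to a congruence $S$ on $A$. For $a\in A$, the element $\tau(a,v_1,\dots,v_n)$ is $S$-related to $\tau(a,\varnothing,\dots,\varnothing)=\varnothing$, so it lies in $V$. Hence $ha\in N$. If $a\,S\,b$, then $a\setminus b$ and $b\setminus a$ lie in $V$, so $(ha,hb)\in R$. Thus $(N,R)$ is a normalizer, and (N) holds.

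Now let $T$ consist of the subsets of $\{1,2\}$, and let $A$ consist of these together with the subsets of $\{1,3\}$. Put $ex=x\setminus\{2\}$ on both. By (1), the subpoint $U=\{\varnothing,\{2\},\{1,3\}\}$ is cartesian in $A$. The morphism $h\colon A\to T$ given by $hx=x\setminus\{3\}$ is surjective, and it is injective on $U$. So a hull of $hU\subseteq T$ would be all of $T$. But $e\{1,2\}=\{1\}\in hU$ and $\{1,2\}\notin hU$, contradicting (1).

## References

[1] D. Bourn, *Normalizers in the non-pointed context: a weak case of extremal decomposition*, arXiv:2110.14280 (2021).

[2] D. Bourn, *The shift functor and the comprehensive factorization for internal groupoids*, Cahiers Topologie Géom. Différentielle Catég. 28 (1987), 197–226.

[3] D. Bourn, *Normal subobjects and abelian objects in protomodular categories*, J. Algebra 228 (2000), 143–164.

[4] D. Bourn and J. R. A. Gray, *Normalizers and split extensions*, Appl. Categ. Structures 23 (2015), 753–776; arXiv:1307.4845. Numbering follows the journal version.

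[5] J. R. A. Gray, *Normalizers, centralizers and action representability in semi-abelian categories*, Appl. Categ. Structures 22 (2014), 981–1007.

[6] J. R. A. Gray, *More on action representability and normalizers*, arXiv:2609.35122 (2026).

[7] H. P. Gumm and A. Ursini, *Ideals in universal algebras*, Algebra Universalis 19 (1984), 45–54.
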